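# Pullbacks, infinitesimals, and the uniqueness of tangent structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tangent categories axiomatize the tangent bundle without assuming nilpotent infinitesimals, and they ask the tangent functor to preserve very few pullbacks. This paper shows that much of that freedom disappears once the category has finite limits and a *line*, that is, a commutative ring whose tangent bundle is its ring of dual numbers.

First, a non-zero line then has square-zero infinitesimals. Thus no category of reduced spaces with finite limits carries a tangent structure extending ordinary calculus. Second, if the tangent functor respects the open conditions "$g$ is invertible", then it preserves every closed condition "$f=0$". It follows that a local Cartesian tangent structure with the standard line is unique on complex analytic spaces, and on schemes and $C^\infty$-schemes locally of finite presentation.

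For schemes no assumption on the line is needed. Over a field of characteristic zero there are exactly two local Cartesian tangent structures, the trivial one and the Zariski one. In positive characteristic the Frobenius kernels of the tangent bundle give infinitely many more, and these complete the list of those which preserve finite limits. We also give classifications over noetherian base rings.

**Contents**

1. Introduction
2. Lines in tangent categories
3. Pullbacks and infinitesimals
4. Geometries
5. Tangent structures on schemes

## 1. Introduction

Tangent categories were introduced by Rosický [Ro] and generalized by Cockett and Cruttwell [CC14]. They cover smooth manifolds, which have no nilpotent functions and lack many pullbacks. They also cover schemes and synthetic differential geometry [Ko], where all pullbacks exist and the tangent functor is represented by $D=\{e : e^2=0\}$. The axioms appear to leave a great deal of room between these two kinds of model.

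That room is the source of a persistent difficulty. To treat slices and fibrations of differential bundles, Cockett and Cruttwell [CC16] had to specify, as extra structure, which pullbacks exist and are preserved by the tangent functor. Cruttwell and Lanfranchi [CLa] replaced this structure by a canonical class of *tangent display maps*, and showed that for manifolds these are the submersions. They also point out that a pullback can exist without being preserved: among manifolds the zero locus of $w^2$ is a point, while the zero locus of its tangent map is a line. Garner [Ga] showed that one can always pass to a larger, representable tangent category. This leaves open what happens inside a given category of singular spaces.

We show that, when there is a line, the existence of finite limits already settles a great deal. The line must contain infinitesimals, and enough of them for the uniqueness half of the Kock–Lawvere axiom (theorem 3.3 and corollary 3.4). For particular tangent functors on diffeological spaces, the union of two axes is a known source of trouble [CW, Bl]. However, there are infinitely many candidate functors [Ta], and our obstruction applies to all of them. It applies equally to Frölicher spaces, subcartesian spaces and reduced schemes (corollary 3.5).

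Preservation of pullbacks then reduces to locality. In a finitely complete tangent category with a line, the tangent functor preserves all zero loci exactly when it respects all non-vanishing loci (theorem 3.6). The reason is that every zero locus is a retract of an open part of some $T_2Y$, and $T_2Y$ is a pullback which the axioms do require to be preserved. Transferring pullbacks along retracts is a technique of MacAdam [Ma]; the new ingredient is the object $Y$. In the usual geometries with singular spaces, a local tangent structure with the standard line is consequently representable and unique (theorem 4.3).

One may then ask whether the line can carry a different calculus. Lanfranchi and Lemay [LL] asked how special the Zariski tangent structure is, and whether affine schemes admit others. They classified the *representable* structures, finding just two over a principal ideal domain, and noted that this places no constraint on the rest. Schwarz [Sc] has obtained numerical constraints on tangent structures in other categories.

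We answer the question for local Cartesian structures over a field of characteristic zero, assuming neither representability nor the preservation of any further limit (theorem 5.11). In positive characteristic, and over $\mathbb Z$, we find infinitely many new structures and classify those which preserve finite limits (theorems 5.11 and 5.12). Recovering a functor from its value on the line is modelled on the classification of product preserving functors on manifolds [KMS, §35]. Singular schemes are not locally affine spaces, however, and this is where the tangent category axioms enter.

None of the hypotheses can be omitted (example 5.3). In particular, in positive characteristic there are local Cartesian structures which are infinitesimal on the line and do not preserve finite limits. We do not classify these.

**Organization**

Section 2 fixes conventions and defines lines. Section 3 constructs the object $Y$ and proves the results on infinitesimals and display maps. Section 4 deduces uniqueness when the line is standard. Section 5 constructs the new structures on schemes, analyses the tangent space of the affine line, and ends with the classification theorems.

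## 2. Lines in tangent categories

### 2.1 Tangent categories

We use the definition of tangent structure $(T,p,0,+,\ell,c)$ in [CC16, Definition 2.1]; negatives are not assumed. It is **Cartesian** if finite products exist and $T$ preserves them. We compose in applicative order and calculate with generalized elements, writing $0_x$ for the zero vector at $x$. Three facts will be used repeatedly.

- **[T.1]** $T$ preserves the pullback $T_2X=TX\times_XTX$.
- **[T.2]** The lift $\ell$ is a joint equalizer. It identifies $TX$ with the subobject of those $z\in T^2X$ for which $p(z)$ and $T(p)(z)$ are zero vectors [CC16, Lemma 2.14].
- **[T.3]** $T(\ell)\circ\ell=\ell_T\circ\ell$ and $c\circ\ell=\ell$.

A map is **$T$-étale** if its naturality square for $p$ is a pullback. A map $f$ is a **tangent display map** if all pullbacks along each $T^n(f)$ exist and are preserved by each $T^m$ [CLa]. An **isomorphism** of tangent structures is a natural isomorphism compatible with $p,0,+,\ell$ and $c$.

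### 2.2 Lines and vector objects

A differential object [CC16, Definition 3.1] is a commutative monoid $V$ with a map $\hat p:TV\to V$ such that $\langle p,\hat p\rangle:TV\to V\times V$ is invertible, $\hat p$ preserves both additions on $TV$ and their zeros, and $\hat p\circ T(\hat p)\circ\ell=\hat p$. For $f:X\to V$ we put $df=\hat p\circ T(f)$. In formulas on $TX$, undifferentiated functions are evaluated at the base point.

**Definition 2.1.** A **line** in a Cartesian tangent category is a commutative ring object $R$ whose additive group is a differential object, such that
$$d(ab)=da\cdot b+a\cdot db$$
for all $a,b:X\to R$. A **vector object** is an $R$-module $V$ whose additive group is a differential object, such that the same rule holds for $a:X\to R$ and $b:X\to V$. We write $\partial:1\to TR$ for the vector with $p(\partial)=0$ and $\hat p(\partial)=1$.

Thus $TR\cong R[\varepsilon]$ as rings, and finite products of vector objects are vector objects. Rings of this kind appear in the scalar multiplications of Aintablian and Blohmann [AB]. We do not assume that $R$ acts on other tangent bundles.

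**Example 2.2.**

1. The real numbers form a line in smooth manifolds.
2. The affine line is a line in schemes with the Zariski tangent structure [CLe].
3. In synthetic differential geometry the ring of line type is a line, and the microlinear Euclidean modules are vector objects.

**Lemma 2.3.** *On a line, the maps $p,0,+,\ell,c$ are those of the dual numbers.*

*Proof.* For $p$, $0$ and $+$ this is the definition. Three of the four coordinates of $\ell$ and $c$ in $T^2R\cong R^4$ are fixed by their composites with $p$ and $T(p)$. The fourth coordinate is $\hat p\circ T(\hat p)$. For $\ell$ it is given by the definition, and it is invariant under $c$ by [CC16, Proposition 3.6]. ∎

## 3. Pullbacks and infinitesimals

In this section $R$ is a line in a Cartesian tangent category. The zero locus of $f:W\to V$ is the intersection of the graph of $f$ with the graph of $0$. We shall attach a new direction to $W\times V$ along each of these graphs. A pair of tangent vectors which spans both new directions must then be based on the intersection.

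### 3.1 Test objects

**Definition 3.1.** Let $f:W\to V$ be a map into a vector object. A **test object** for $f$ is an object $Y$ with coordinates $(w,v,s,t):Y\to W\times V\times R\times R$ satisfying
$$st=0,\qquad sv=0,\qquad t\,(v-f(w))=0, \tag{1}$$
together with maps $j:W\times V\to Y$ and $\alpha,\beta:W\times R\to Y$ such that:

- $j(w,v)$, $\alpha(w,s)$ and $\beta(w,t)$ have coordinates $(w,v,0,0)$, $(w,0,s,0)$ and $(w,f(w),0,t)$ respectively;
- $\alpha(w,0)=j(w,0)$ and $\beta(w,0)=j(w,f(w))$.

If the category has equalizers, the subobject defined by (1) is a test object. If it has pushouts, one may instead glue two copies of $W\times R$ to $W\times V$ as the second condition prescribes. Then (1) holds because it holds on each of the three pieces.

Given a test object, define $a,b:W\to TY$ by
$$a(w)=T(\alpha)(0_w,\partial),\qquad b(w)=T(\beta)(0_w,\partial).$$
Let $\omega:T_2Y\to W$ be the coordinate $w$ of the base point, and define $\Delta:T_2Y\to R$ by
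$$\Delta(\xi_1,\xi_2)=ds(\xi_1)\,dt(\xi_2)-ds(\xi_2)\,dt(\xi_1).$$

**Lemma 3.2.**

1. *$\Delta^2\cdot f(\omega)=0$ on $T_2Y$.*
2. *Suppose $u\in TW$ satisfies $f(p(u))=0$ and $df(u)=0$. Then there is a unique $\tilde u\in T(T_2Y)$ with components $T(a)(u)$ and $T(b)(u)$. It satisfies $T(\omega)(\tilde u)=u$ and $\Delta(p(\tilde u))=1$.*

*Proof.* For part 1, write $s_i,t_i,v_i$ for the values of $ds,dt,dv$ on $\xi_i$. Differentiating $st=0$ gives $s_it+st_i=0$ for $i=1,2$. By Cramer's rule, $\Delta s=\Delta t=0$.

Differentiating $sv=0$ gives $s_iv+sv_i=0$, and hence $\Delta s_iv=0$. Since $\Delta$ is a linear combination of $s_1$ and $s_2$, we get $\Delta^2v=0$. The third equation of (1) gives $\Delta^2(v-f(w))=0$ in the same way. Subtracting proves the claim.

For part 2, the hypothesis says that $T(f)$ agrees on $u$ with $T$ of the zero map $W\to V$. Since $p(a(w))=j(w,0)$ and $p(b(w))=j(w,f(w))$, it follows that
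$$T(p)(T(a)(u))=T(p)(T(b)(u)).$$
Now [T.1] provides $\tilde u$. The composite $w\circ p\circ a$ is the identity, so $T(\omega)(\tilde u)=u$. Finally $p(\tilde u)=(a(p(u)),b(p(u)))$, and $(ds,dt)$ takes the values $(1,0)$ and $(0,1)$ on these two vectors. ∎

### 3.2 Infinitesimals

**Theorem 3.3.** *Let $R$ be a line in a Cartesian tangent category which has equalizers or has pushouts. Then there are a map $n:N\to R$ and a vector $\nu:1\to TN$ with*
$$n^2=0,\qquad T(n)(\nu)=\partial .$$
*In particular $n\neq0$, unless $R$ is the zero ring.*

*Proof.* Take a test object $Y$ for $f:R\to R$, $f(w)=w^2$. Put $N=T_2Y$ and $n=\Delta\cdot\omega$. Lemma 3.2(1) says that $n^2=0$.

The vector $\partial$ satisfies the hypothesis of lemma 3.2(2), so we may put $\nu=\tilde\partial$. At its base point $\omega=0$ and $\Delta=1$. Hence $n$ vanishes there, and
$$dn(\nu)=d\Delta(\nu)\cdot0+1\cdot d\omega(\nu)=1 .$$
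If $n=0$ then $dn=0$, so $1=0$ in $R$. ∎

**Corollary 3.4.** *Suppose the category has equalizers, and let $D=\{e\in R:e^2=0\}$. Then $\partial$ lifts to a vector $\delta:1\to TD$. Moreover, if $g,h:U\to R$ satisfy $g+he=0$ on $U\times D$, then $g=h=0$.*

*Proof.* The map $n$ factors through $D$, and we take $\delta$ to be the image of $\nu$. At $(0_u,\delta)$ the function $g+he$ has value $g(u)$ and derivative $h(u)$. ∎

**Corollary 3.5.** *None of the following categories has a tangent structure, Cartesian or not, which restricts to the usual one on the finite powers of its line:*

1. *diffeological spaces, Frölicher spaces, Sikorski differential spaces, or subcartesian spaces;*
2. *reduced complex analytic spaces;*
3. *reduced schemes, or reduced schemes of finite type, over a field.*

*The same holds for any full subcategory which contains those powers and the algebraic set $st=sv=t(v-w^2)=0$ in four-space.*

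*Proof.* This algebraic set is a test object for $w^2$. The only products used in the proof of theorem 3.3 are powers of $R$, so that proof applies. But in each of these categories a function with square zero is zero. ∎

### 3.3 Display maps

Now assume that finite limits exist. For $g:X\to R$, the **non-vanishing locus** of $g$ is the subobject $X_g=\{(x,y)\in X\times R: g(x)y=1\}$ of $X$. The **zero locus** of $f:W\to V$ is the pullback of $0:1\to V$ along $f$.

**Theorem 3.6.** *For a finitely complete Cartesian tangent category with a line, the following are equivalent:*

1. *every non-vanishing locus $X_g\to X$ is $T$-étale;*
2. *$T$ preserves the zero locus of every map into a vector object;*
3. *every map whose codomain is a subobject of a vector object is a tangent display map.*

*Proof.* (1)⇒(2). Let $i:X\to W$ be the zero locus of $f:W\to V$, and take a test object $Y$ for $f$. Let $\iota:U\to T_2Y$ be the non-vanishing locus of $\Delta$.

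By lemma 3.2(1), $f(\omega)$ vanishes on $U$, so $\omega\circ\iota=i\circ r$ for some $r:U\to X$. On $X$ the vectors $a$ and $b$ have the same base point, and $\Delta(a,b)=1$. They therefore define a map $\sigma:X\to U$, and $r\circ\sigma=1_X$.

Let $u\in TW$ satisfy $f(p(u))=0$ and $df(u)=0$. We must show that $u$ has a unique lift to $TX$. The vector $\tilde u$ is based in $U$, and $\iota$ is $T$-étale. So there is a unique $\hat u\in TU$ with $T(\iota)(\hat u)=\tilde u$. Then $T(r)(\hat u)$ is a lift of $u$, since
$$T(i)(T(r)(\hat u))=T(\omega)(\tilde u)=u .$$
If $x\in TX$ is any lift, then $T(\iota\circ\sigma)(x)$ has components $T(a)(u)$ and $T(b)(u)$, so it equals $\tilde u$. Hence $T(\sigma)(x)=\hat u$, and $x=T(r)(\hat u)$.

(2)⇒(3). A pullback $A\times_VB$ over a vector object is the zero locus of a difference of two maps on $A\times B$, so $T$ preserves it. Applying this to the kernel pair of a monomorphism $M\to V$ shows that $TM\to TV$ is monic. Pullbacks over $M$ and $TM$ are then pullbacks over $V$ and $TV$, so $T$ preserves all pullbacks over $M$. As $TM$ is a subobject of the vector object $V\times V$, the argument iterates.

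(3)⇒(1). The object $X_g$ is a pullback over $R$. Hence $T(X_g)$ consists of the triples $(\xi,y,y')\in TX\times R\times R$ with $gy=1$ and $dg(\xi)\,y+gy'=0$. The second equation has a unique solution $y'$, so $T(X_g)=X_g\times_XTX$. ∎

Algebraic geometry maps into every such tangent category. Write $\mathbb A$ for the affine line and $Z$ for the Zariski tangent structure, so that $ZX(B)=X(B[\varepsilon])$.

**Corollary 3.7.** *Suppose the conditions of theorem 3.6 hold. Let $F$ be the finite limit preserving functor on affine schemes of finite type over $\mathbb Z$ which sends the ring $\mathbb A$ to $R$. Then $F$ is a strong morphism of tangent categories.*

*Proof.* Evaluation at $\mathbb A$ is an equivalence between finite limit preserving functors on this category and commutative ring objects. Each $FX$ is a subobject of some $R^n$, so the functors $T^mF$ and $T_2F$ preserve finite limits. Both $FZ$ and $TF$ send $\mathbb A$ to $R[\varepsilon]$, which gives $FZ\cong TF$. Compatibility with the structure maps can be checked at $\mathbb A$, where it is lemma 2.3. ∎

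## 4. Geometries

We now pass to categories whose objects are only locally defined by equations. The following definition makes no reference to tangent structure.

**Definition 4.1.** A **geometry** is a finitely complete category with a commutative ring $R$, a class of monomorphisms called **opens**, and a subcanonical pretopology whose covers consist of opens. We require that:

- opens are closed under composition and pullback, and include the inclusion $R^\times\to R$ of the units;
- every object is covered by **models**, that is, zero loci of maps $W\to R^m$ with $W$ open in some $R^n$;
- every map $U\times D\to R$ is $g+he$ for unique $g,h:U\to R$;
- a map $U\times D\to X$ factors through an open of $X$ whenever its restriction to $U\times 0$ does.

A tangent structure on a geometry is **local** if all opens are $T$-étale.

**Example 4.2.** With open immersions as opens, the following are geometries:

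1. schemes locally of finite presentation over any commutative ring;
2. complex analytic spaces;
3. $C^\infty$-schemes locally of finite presentation [Jo].

In each case $U\times D$ is the space $U$ with structure sheaf $\mathcal O_U[\varepsilon]$, which gives the last two requirements. For the standard tangent structure on affine $C^\infty$-schemes, see [Re].

**Theorem 4.3.** *Let $T$ be a local Cartesian tangent structure on a geometry, for which $R$ is a line. Then $T$ preserves all finite limits and is right adjoint to $(-)\times D$. Any two such tangent structures are isomorphic.*

*Proof.* The comparison map $T(A\times_MB)\to TA\times_{TM}TB$ lies over $M$. By locality, its restriction to an open $M'$ of $M$ is the comparison map for the restricted pullback. When $M'$ is a model, this is invertible by theorem 3.6. Models cover $M$ and the pretopology is subcanonical, so $T$ preserves pullbacks.

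The vector $\delta$ of corollary 3.4 gives a natural map
$$\mathrm{Hom}(U\times D,X)\to\mathrm{Hom}(U,TX),\qquad \gamma\mapsto \big(u\mapsto T(\gamma)(0_u,\delta)\big),$$
lying over $\mathrm{Hom}(U,X)$. For $X=R$ it is the bijection $g+he\mapsto(g,h)$. Both sides preserve finite limits in $X$. For an open $X'$ of $X$, both sides are obtained by pulling back along $\mathrm{Hom}(U,X')\to\mathrm{Hom}(U,X)$. So the map is bijective for models.

For general $X$, fix $x:U\to X$. The fibres of both sides over $x$ form sheaves on $U$, and $x$ locally lands in a model. So the map is always bijective, which gives the adjunction.

If $T'$ is another such structure, we obtain a natural isomorphism $T\cong T'$ which is the identity of $R[\varepsilon]$ at $R$. By lemma 2.3 it respects the structure maps at $R$. Since $T'$ preserves finite limits, it respects them at every subobject of $R^n$. By locality it respects them everywhere. ∎

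In this situation all maps form a display system, so the theory of [CC16, Section 5] applies without further choices. In particular every slice is a tangent category, and the differential bundles over each object form a Cartesian differential category.

## 5. Tangent structures on schemes

We now drop the assumption that the line is standard. Let $k$ be a commutative ring, and let $\mathcal C$ be one of the following categories:

- affine $k$-schemes;
- affine $k$-schemes of finite type, with $k$ noetherian;
- all $k$-schemes, or all $k$-schemes of finite type, with $k$ a field.

A tangent structure on $\mathcal C$ is **local** if open immersions are $T$-étale. From now on $\mathbb A$, $D$, $Z$ and the Kähler differentials $\Omega$ are taken over $k$.

### 5.1 New tangent structures

An **ideal of $\mathbb A$** is a closed subscheme $I\subseteq\mathbb A$ such that $I(B)$ is an ideal of $B$ for every $k$-algebra $B$. Let $Z_{[I]}X\subseteq ZX$ be the closed subscheme on which $df$ lies in $I$ for every local function $f$.

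**Proposition 5.1.** *The Zariski structure restricts to a local tangent structure $Z_{[I]}$ which preserves finite limits.*

*Proof.* Since $I$ is an ideal, the condition $df\in I$ passes to linear combinations, products and inverses of functions. So $Z_{[I]}$ is well defined and local, and we may suppose $X$ affine. Then
$$Z_{[I]}X(B)=X\big(B\oplus I(B)\varepsilon\big),$$
which shows that $Z_{[I]}$ preserves limits of affine schemes.

The ideal $I(B[\varepsilon])$ contains $I(B)\oplus I(B)\varepsilon$ and projects into $I(B)$. Since $I$ is closed, it follows that
$$I\big(B\oplus I(B)\varepsilon\big)=I(B)\oplus I(B)\varepsilon. \tag{2}$$
Hence $Z_{[I]}^nX(B)=X(B_n)$, where $B_n\subseteq B[\varepsilon_1,\dots,\varepsilon_n]$ consists of the elements whose non-constant coefficients lie in $I(B)$.

The structure maps of $Z$ come from ring maps which move, add or discard non-constant coefficients. They therefore restrict, and their equations are inherited. The universality of the lift comes from a pullback of rings, which remains a pullback when the non-constant coefficients are confined to $I(B)$. ∎

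**Example 5.2.**

1. The ideals $0$ and $\mathbb A$ give the trivial and the Zariski structures.
2. For an ideal $\mathfrak a\subseteq k$, the ideal $\{x:\mathfrak ax=0\}$ gives $X\mapsto\operatorname{Spec}\operatorname{Sym}(\Omega_X/\mathfrak a\Omega_X)$.
3. Over a field, a proper ideal of $\mathbb A$ is stable under scaling, so it is $\alpha_q=\{x:x^q=0\}$ for some $q\ge1$. This is closed under addition exactly when $q$ is $1$ or a power of the positive characteristic. We write $Z_{[q]}$ for the resulting structure, which is a Frobenius kernel of the tangent bundle.
4. Over $\mathbb Z$, each prime $q$ gives the ideal $\{x: qx=x^q=0\}$.

There are further structures, which show that the hypotheses in our classification are needed. Let $S$ be a Cartesian tangent structure and $\mathfrak g$ a differential object. Then $S^n(X\times\mathfrak g)=S^nX\times\mathfrak g^{2^n}$. Each structure map is the product of the identity on the first copy of $\mathfrak g$, the base point, with a map of the other factors. Deleting that copy gives a tangent structure $X\mapsto SX\times\mathfrak g$, whose structure maps are also natural in linear maps of $\mathfrak g$.

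**Example 5.3.**

1. The structure $X\mapsto ZX\times\mathbb A$ is local but not Cartesian.

2. For connected $X$ of finite type over $\mathbb C$, regard $\mathfrak g_X=H_1(X(\mathbb C);\mathbb C)$ as an affine space and put $TX=ZX\times\mathfrak g_X$. Treat a general $X$ componentwise. Each $T^nT_mX$ deformation retracts onto $X$, so it has the same $\mathfrak g$, and the construction above gives a tangent structure. It is Cartesian by the Künneth formula, and $\mathbb A$ is a line. However, $T\mathbb G_m$ has rank two, so $T$ is not local and does not preserve zero loci.

3. Let $k=\mathbb F_q$ with $q$ prime. For $X=\operatorname{Spec}A$, let $X'$ be the spectrum of the subring of $q$-th powers. Derivations kill this subring, so $Z_{[q]}X$ is the same over $X'$ as over $k$. By (2), $\mathfrak g_X=Z_{[q]}X'$ is a differential object over $X'$. Put $TX=Z_{[q]}X\times_{X'}\mathfrak g_X$. The ring of $T^nT_mX$ is generated over $A$ by elements with zero $q$-th power, so $(T^nT_mX)'=X'$, and the construction applies again. The result is local and Cartesian, because $X\mapsto X'$ commutes with localization and products. But $T\alpha_q=\alpha_q^2$, whereas the zero locus of $T(x\mapsto x^q)$ is $\alpha_q^3$.

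### 5.2 Cones

For the rest of the paper $T$ is a Cartesian tangent structure on $\mathcal C$. A family of maps $h:U\times X\to Y$ induces the family $T(h)\circ(0\times1):U\times TX\to TY$. This respects composition and change of $U$, and the structure maps are natural for families. In particular, $T$ carries monoid actions to monoid actions.

A **cone** is the spectrum of a graded ring $B=\bigoplus_{n\ge0}B_n$ with $B_0=k$. Equivalently, it is an affine scheme with an action of the multiplicative monoid $\mathbb A$ in which $0$ acts as the constant map at a $k$-point. Over a field, affineness is automatic. In finite type this is a special case of a theorem of Drinfeld [Dr]; we give a proof which needs no finiteness.

**Lemma 5.4.** *Over a field, let the monoid $\mathbb A$ act on a scheme $E$, with $0$ acting as the constant map at a $k$-point $o$. Then $E$ is a cone.*

*Proof.* Let $B_n$ be the space of global functions with $b(tx)=t^nb(x)$, and let $B=\bigoplus B_n$, so that $B_0=k$. Let $O$ be the local ring at $o$. For $f\in O$, the function $f(tx)$ is defined near $0\times E$. It has a Taylor series $\sum f_n(x)t^n$, and associativity of the action gives $f_n\in B_n$. This defines a ring map $\tau:O\to\prod B_n$ which is the inclusion on $B$.

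For a local $k$-algebra $C$, let $C'$ be the localization of $C[t]$ at $(\mathfrak m_C,t)$. Then $C'$ embeds in $C[[t]]$, and $C'[1/t]$ is faithfully flat over $C$. For $x\in E(C)$, the point $tx\in E(C')$ is given by the local map $O\to C'$, $f\mapsto\sum f_n(x)t^n$. So the values of $B$ at $x$ determine $tx$, and hence determine $x$. Thus $E\to\operatorname{Spec}B$ is monic.

Now take $C=O$, with $x$ the tautological point. The map $tx:\operatorname{Spec}C'[1/t]\to\operatorname{Spec}O$ is flat and its image contains $o$. It is therefore faithfully flat, and so $\tau$ is injective.

Given $f\in O$, write $f(tx)=P/Q$ with $P,Q\in O[t]$, where $Q=\sum Q_it^i$ and $Q_0=1$. Then $\sum_iQ_if_{n-i}=0$ for large $n$. Apply $\tau$ and take the part of degree $n$. This shows that $h=\sum_i\tau(Q_i)_i\in1+B_+$ satisfies $h\,\tau(f)\in B$. Hence $O$ is the localization of $B$ at $B_+$.

The action map $\mathbb G_m\times\operatorname{Spec}O\to\operatorname{Spec}B$ is now a flat map of affine schemes. It is surjective, since the generic multiple of any point specializes to the vertex. It also factors through the monomorphism $E\to\operatorname{Spec}B$, which is therefore invertible by descent. ∎

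So in every case $T$ takes cones to cones, and its structure maps on cones are graded.

**Lemma 5.5.** *$T(\mathbb A^J)=(T\mathbb A)^J$ whenever $\mathbb A^J$ lies in $\mathcal C$.*

*Proof.* The monoid $\mathbb A^J$ acts on the affine scheme $T(\mathbb A^J)$, whose ring is therefore graded by the finitely supported functions $J\to\mathbb N$. For finite $J_0\subseteq J$, consider the idempotent which sets the other coordinates to zero. It projects onto the degrees supported in $J_0$, so these make up the ring of the retract $T(\mathbb A^{J_0})$. The whole ring is the directed union of these subrings. ∎

**Lemma 5.6.** *If a graded map of cones $f:X\to Y$ is bijective on functions of degree at most $w$, then so is $T(f)$.*

*Proof.* Let $U=\operatorname{Spec}k[t]/(t^{w+1})$. Define a family $g:U\times Y\to X$ by sending a function $b$ of degree $n$ to $t^n(f^*)^{-1}(b)$ if $n\le w$, and to $0$ otherwise. Both composites of $g$ with $f$ are multiplication by $t$. The same then holds for the induced family $G:U\times TY\to TX$ and $T(f)$. Comparing coefficients of $t^n$ shows that $T(f)^*$ is injective and surjective in each degree $n\le w$. ∎

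Every affine scheme $X=\operatorname{Spec}A$ is a retract of an open subscheme of a cone. To see this, choose generators of $A$, finitely many in the finite type case, and let $A_{\le n}$ be spanned by their monomials of degree at most $n$. In the cone with ring $k\oplus\bigoplus_{n\ge1}A_{\le n}t^n$, the non-vanishing locus of $t$ is $X\times\mathbb G_m$. Consequently *a map between local tangent structures is invertible as soon as it is invertible on cones*.

**Proposition 5.7.** *Let $k$ be a field and let $T$ be local. If $p_{\mathbb A}$ is invertible, then $T$ is trivial.*

*Proof.* Let $X=\operatorname{Spec}A$ be a cone. Write the ring of $TX$ as $A\oplus N$, where $N$ is the ideal of the zero section. Suppose $N\ne0$, and let $w\geq1$ be its least degree.

Let $V=\operatorname{Spec}\operatorname{Sym}N_w$, with generators in degree $w$, and let $r:TX\to V$ be the evident map. Then $f=\langle p,r\rangle:TX\to X\times V$ is bijective on functions of degree at most $w$. By lemma 5.6, so is $T(f)$. By [T.2], $\ell$ is a closed immersion. Hence
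$$T(f)\circ\ell:TX\to TX\times TV$$
is surjective on functions of degree $w$.

On the other hand, $T(p)\circ\ell=0\circ p$ and $p_V\circ T(r)\circ\ell=r\circ0\circ p$. The map $p_V$ is invertible by lemma 5.5. So $T(f)\circ\ell$ factors through $p:TX\to X$, which forces $N_w=0$. This contradiction shows that $p$ is invertible on cones, and hence everywhere. ∎

### 5.3 The tangent space of the line

For a scheme $Y$ with a $k$-point $o$, let $\Phi Y$ be the fibre of $TY$ over $o$, pointed by $0_o$. The functor $\Phi$ acts on pointed maps and on families of them. Put
$$I=\Phi\mathbb A=\operatorname{Spec}H .$$
This is a cone and an $\mathbb A$-module, and the elements of $H_1$ are the $\mathbb A$-linear maps $I\to\mathbb A$.

**Lemma 5.8.**

1. *$T\mathbb A=\mathbb A\oplus I$ as a $k$-algebra, with $I^2=0$. Tangent addition is addition in $I$.*
2. *If $Y$ is a group, or if $T$ preserves finite limits, then $\ell$ restricts to an isomorphism $\ell_Y:\Phi Y\to\Phi^2Y$. These are natural for families of pointed maps.*
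3. *The isomorphism $\lambda=\ell_{\mathbb A}:I\to\Phi I$ satisfies $\Phi(\lambda)=\ell_I$.*

*Proof.* The maps $p$ and $0$ are algebra maps, which gives the splitting in part 1. By naturality, tangent addition is an algebra map $\mathbb A\oplus I\oplus I\to\mathbb A\oplus I$, and it is the identity on each summand. So it adds the two copies of $I$. These copies annihilate each other, so $I^2=0$.

In both cases of part 2, $T$ preserves the pullback defining $\Phi Y$. For a group this is because $TY\cong Y\times\Phi Y$ over $Y$. So $\Phi^2Y$ is the subobject of $T^2Y$ on which both projections equal $0_o$, and [T.2] applies.

Restricting [T.3] to $I$ gives $\Phi(\lambda)\circ\lambda=\ell_I\circ\lambda$, which proves part 3. ∎

A **coordinate** for $T$ is an element $m\in H_1$ such that $m:I\to\mathbb A$ is a closed immersion and $\Phi(m)\circ\lambda=1_I$. A coordinate makes $I$ an ideal of $\mathbb A$.

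**Proposition 5.9.** *A coordinate induces a natural map $\theta:TX\to Z_{[I]}X$ for affine $X$, compatible with the structure maps. If $T$ is local, $\theta$ extends to all of $\mathcal C$. The map $\theta$ is invertible if $T$ preserves finite limits, and also if $T$ is local and $I=\mathbb A$.*

*Proof.* For $\xi\in TX(B)$, the assignment $f\mapsto T(f)(\xi)$ is a $k$-algebra map $\mathcal O(X)\to B\oplus I(B)\varepsilon$ by lemma 5.8(1). This defines $\theta$, which glues when $T$ is local.

The functions $X\to\mathbb A$ induce jointly monic maps on each $Z_{[I]}^nX$, so compatibility need only be checked at $\mathbb A$. For $p$, $0$ and $+$ this is lemma 5.8(1). Next, $\theta$ identifies $T^2\mathbb A=\mathbb A\times I\times I\times\Phi I$ with $\mathbb A\times I^3$ by means of $\Phi(m)=\lambda^{-1}$. By naturality, $\ell$ and $c$ are additive for the group structures induced from $\mathbb A$. Hence $\ell(x,i)=(x,0,0,i)$. The map $c$ interchanges $0_T$ and $T(0)$ and fixes $\ell$, so it swaps the two middle coordinates. These are the formulas for $Z_{[I]}$.

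By lemma 5.5, $\theta$ is invertible on affine spaces. Every affine scheme in $\mathcal C$ is the zero locus of a map between affine spaces in $\mathcal C$, so $\theta$ is invertible whenever $T$ preserves these zero loci. This covers the first case. If $I=\mathbb A$, then $\mathbb A$ is a line and every $\mathbb A^J$ is a vector object. So theorem 3.6 covers the second case. ∎

The next result produces a coordinate from the coassociativity of the lift.

**Proposition 5.10.** *Let $k$ be a field, and suppose $I\neq\operatorname{Spec}k$. If $I$ has more than one point, or if $T$ preserves finite limits, then $T$ has a coordinate.*

*Proof.* We shall choose a field $K$ with $\operatorname{Spec}K$ in $\mathcal C$, and work with families indexed by $\operatorname{Spec}K$.

*Step 1.* We find pointed maps $\gamma:Y\to I$ and $g:I\to\mathbb A$ such that lemma 5.8(2) applies to $Y$ and $\Phi(g\circ\gamma)$ is invertible.

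Suppose first that $I$ has a $K$-point $j\neq0$. In the finite type case we take $j$ closed. The kernel of $a\mapsto aj$ is an ideal of $\mathbb A_K$, defined by the functions $g(j)a^n$ with $g\in H_n$ and $n>0$. So it is $\alpha_q$, where $q$ is the least positive degree in which some $g(j)$ is non-zero. Choose $g\in K\otimes H_q$ with $g(j)=1$. The map $a\mapsto a^q$ is the quotient by $\alpha_q$, so $aj=\gamma(a^q)$ for some $\gamma:\mathbb A\to I$. Then $g\circ\gamma$ is the identity, and we take $Y=\mathbb A$.

Suppose instead that $T$ preserves finite limits. Take $K=k$ and $Y=D$. Since $H_+\neq H_+^2$, there are $\gamma$ and $g$ such that $g\circ\gamma$ is the inclusion $D\to\mathbb A$. Now $TD$ is the square-zero locus of $T\mathbb A$, and $I^2=0$. So $\Phi D\to I$ is invertible.

*Step 2.* We find $m\in K\otimes H_1$ with $\Phi(m)\circ\lambda=1$.

Put $\varphi=\Phi(\gamma)\circ\Phi(g\circ\gamma)^{-1}:I\to\Phi I$. Then $\Phi(g)\circ\varphi=1$, and naturality of $\ell$ gives $\Phi(\varphi)\circ\lambda=\ell_I\circ\varphi$. Let $h=g\circ\lambda^{-1}\circ\varphi\in K\otimes H_+$. By lemma 5.8(3),
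$$\Phi(h)\circ\lambda=\Phi(g)\circ\ell_I^{-1}\circ\Phi(\varphi)\circ\lambda=\Phi(g)\circ\varphi=1 .$$
Write $h=\sum_{n\geq1} h_n$ in homogeneous parts and put $e_n=\Phi(h_n)\circ\lambda$, so that $\sum e_n=1$. Naturality of $\lambda$ for scalar multiplication gives $e_n(ai)=a^ne_n(i)$. Hence
$$i=\sum_n a^{n-1}e_n(i)$$
for invertible $a$. By density this holds for all $a$. Setting $a=0$ gives $e_1=1$, so we take $m=h_1$. Note that $m\neq0$ and that $\Phi(m)$ is invertible.

*Step 3.* We show that $m$ generates $K\otimes H$.

If not, then $m$ does not span $K\otimes H_+/H_+^2$, because $H$ is graded. So there are pointed maps $\rho:D\to I$ and $g':I\to\mathbb A$ with $m\circ\rho=0$ and $g'(\rho(\varepsilon))=\varepsilon$. Consider the family of maps $\rho_\varepsilon:\mathbb A\to I$, $a\mapsto\rho(\varepsilon a)$, indexed by $\varepsilon\in D$. Since $m\circ\rho_\varepsilon=0$ and $\Phi(m)$ is invertible, $\Phi(\rho_\varepsilon)=0$. Therefore
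$$\varepsilon i=\Phi(g'\circ\rho_\varepsilon)(i)=0$$
on $D\times I$. Applying $m$ gives $\varepsilon m=0$ in $K[\varepsilon]\otimes H$, which is false.

Finally, we now know that $H$ is generated by one element $m_0\in H_1$. Write $m=um_0$ with $u\in K$. Then $u\cdot(m_0\circ\Phi(m_0)\circ\lambda)=m_0$, and the bracketed function lies in $H_1$. So $u\in k$, and $m$ is a coordinate. ∎

### 5.4 The classification

**Theorem 5.11.** *Let $k$ be a field. Let $T$ be a local Cartesian tangent structure on the category of $k$-schemes or of affine $k$-schemes, or on the finite type objects of either. Let $I$ be the tangent space of $\mathbb A$ at $0$.*

1. *If $I=\operatorname{Spec}k$, then $T$ is trivial.*
2. *If $I$ has more than one point, then $T$ is isomorphic to the Zariski structure.*
3. *Otherwise $k$ has positive characteristic. In this case $T$ preserves finite limits if and only if $T\cong Z_{[q]}$ for a power $q>1$ of the characteristic, and this $q$ is unique.*

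*In particular, in characteristic zero there are exactly two local Cartesian tangent structures up to isomorphism.*

*Proof.* Part 1 is proposition 5.7. In part 2, proposition 5.10 makes $I$ an ideal of $\mathbb A$. By example 5.2(3) we have $I=\mathbb A$, and proposition 5.9 gives $T\cong Z$.

In the remaining case $H_+$ is a non-zero nil ideal. A non-zero element $g\in H_+$ of least degree is additive, because the comultiplication of $H$ is graded. Let $n\ge2$ be least with $g^n=0$. Then $(g\otimes1+1\otimes g)^n=0$, and comparing bidegrees gives $n\,g^{n-1}\otimes g=0$. So $n=0$ in $k$.

If $T$ preserves finite limits, then propositions 5.10 and 5.9 give $T\cong Z_{[q]}$, where $q=\dim_kH$. The converse is proposition 5.1. ∎

**Theorem 5.12.** *Let $k$ be a noetherian ring, and consider affine $k$-schemes of finite type.*

1. *The assignment $I\mapsto Z_{[I]}$ is a bijection from ideals of $\mathbb A$ to isomorphism classes of tangent structures which preserve finite limits.*
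2. *If $k$ contains $\mathbb Q$, then every local Cartesian tangent structure is isomorphic to $X\mapsto\operatorname{Spec}\operatorname{Sym}(\Omega_X/\mathfrak a\Omega_X)$ for exactly one ideal $\mathfrak a\subseteq k$.*

*Proof.* Let $T$ satisfy either hypothesis. For a quotient $k'$ of $k$, the object $S=\operatorname{Spec}k'$ is subterminal. So is $TS$, and the maps $p$ and $0$ show that $TS\cong S$. Hence $T$ restricts to a structure on $k'$-schemes satisfying the same hypothesis, and $T(X\times S)=TX\times S$.

We first construct a coordinate. Modulo any maximal ideal of $k$, either $I$ is trivial or there is a coordinate, by proposition 5.10 and theorem 5.11. The graded pieces of $H$ are finitely generated. So, by Nakayama's lemma, $H_1$ generates $H$ and is locally cyclic.

Consider the bilinear product $m*n=n\circ\Phi(m)\circ\lambda$ on $H_1$. It is surjective modulo each maximal ideal, because a coordinate satisfies $m*m=m$. Hence, locally on $\operatorname{Spec}k$, a generator $m_0$ satisfies $m_0*m_0=um_0$ for a unit $u$. Then $m=u^{-1}m_0$ is the only generator with $m*m=m$. By uniqueness these local generators glue to an element $m\in H_1$.

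Since $m$ generates $H$, it is a closed immersion. Cancelling it from $m*m=m$ gives $\Phi(m)\circ\lambda=1$. So $T$ has exactly one coordinate, and the ideal $I\subseteq\mathbb A$ is an invariant of $T$. For $Z_{[I]}$ the coordinate is the given inclusion. Propositions 5.1 and 5.9 now prove part 1.

For part 2, the equations of $I$ form a graded ideal $\bigoplus_{n\ge1}\mathfrak a_nx^n$ with $\mathfrak a_1\subseteq\mathfrak a_2\subseteq\cdots$. Since $I$ is closed under addition, the coefficient of $x^{n-1}y$ in $(x+y)^n$ gives $n\mathfrak a_n\subseteq\mathfrak a_{n-1}+\mathfrak a_1=\mathfrak a_{n-1}$ for $n\geq2$. So all the $\mathfrak a_n$ equal one ideal $\mathfrak a$, and $Z_{[I]}$ is the structure of example 5.2(2).

It remains to show that $\theta$ is invertible on each cone $X$. Let $\theta^*:N'\to N$ be the induced graded map between the ideals of the zero sections of $Z_{[I]}X$ and $TX$. Modulo each maximal ideal of $k$ it is bijective, by propositions 5.7 and 5.9. By Nakayama's lemma in each degree, it is surjective. Since $\mathfrak aN'=0$, it follows that $\mathfrak aN=0$. Thus $\theta^*$ is its own reduction modulo $\mathfrak a$. Over $k/\mathfrak a$ we have $I=\mathbb A$, so that reduction is bijective by proposition 5.9. ∎
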